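\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\bf Gravito-electromagnetic resonances in the full Einstein--Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravitational waves have been reported to amplify resonantly the electromagnetic waves that travel parallel or antiparallel to them. These reports rest on truncated second-order equations, which cannot tell how much energy is transferred. We treat the same geometry in the full Einstein--Maxwell theory, for spatially periodic plane waves of arbitrary amplitude, spectrum and polarisation that carry no net electric or magnetic flux. The second-order resonance cancels. A different one arises at third order, and we prove that it governs the late-time behaviour of every solution. Each of the two opposite beams exchanges energy between its gravitational and electromagnetic parts like a two-level system, periodically in the logarithm of the areal time. We give the coupling, the detuning and the resonance curve in closed form. A gravitational beam can amplify weak electromagnetic seeds by unlimited factors if and only if its net circular polarisation vanishes. For linear polarisation, a generic seed of arbitrarily small amplitude $\delta$ acquires all but a fraction $O(\delta^2)$ of the energy of the beam. The results also hold in stiff-fluid cosmologies, where the conversion is negligible as long as the expansion remains close to that of a Friedmann universe.
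\end{abstract}

\section{Introduction}\label{s1}
Gravitational and electromagnetic waves convert into one another in an external magnetic field~\cite{G}. Parametric amplification is also possible in a medium or in a cavity~\cite{Med}. It is less clear what the two kinds of radiation can do to each other unaided. Tsagas~\cite{T} studied this question at second order, with some of the coupling terms omitted, and found that the driven electromagnetic amplitude diverges when the original waves are parallel or antiparallel. Kouretsis and Tsagas~\cite{KT} reinterpreted the divergence as linear growth in time, and the reverse effect was later examined at third order~\cite{Mav}. Such expansions fail once the driven wave becomes large. They also have to be reconciled with the long-known absence of interaction between parallel linear waves in empty flat space~\cite{C}.

Several works go beyond low-order classical perturbation theory. Sawyer~\cite{S} argued, with a flat-space mean-field model, that clashing graviton beams can turn collectively into photons. Blas and Oller~\cite{BO} calculated the quantum decay of coherent gravitational waves into photon pairs. The closest classical results on conversion without a background field are the exact cylindrical solutions of Mishima and Tomizawa~\cite{MT}. These particular families show large conversion near the axis, while their net electromagnetic gain between past and future null infinity lies between about $0.4$ and $2.4$.

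Periodic waves along a common axis generate Gowdy spacetimes~\cite{Go}. Ringstr\"om determined the late-time decay of the waves and the motion of the averaged metric in vacuum~\cite{R1}, and proved energy decay in the presence of a Maxwell field~\cite{R2}. Berger~\cite{B} gave a formal expansion of the vacuum waves. Nungesser and Rendall~\cite{NR} transferred the vacuum theorems to the linearly polarised Einstein--Maxwell system, where they found persistent oscillations of the averaged fields in a class of solutions that carry electric flux. To our knowledge, the division of the wave energy between the two fields has not been determined, even for linear polarisation.

Here we determine it for all solutions without net flux. We make no truncation and no assumption on the size, spectrum or polarisation of the waves. The main result is the asymptotic formula (\ref{main}). From it we obtain the resonance curve (\ref{curve}) of a weak electromagnetic seed, a necessary and sufficient condition for unlimited gain, and essentially complete conversion from arbitrarily weak seeds. The resonance occurs in the geometry singled out in~\cite{T}, although its mechanism and time scale are different. The preliminary bounds of \S\ref{s31} and \S\ref{s32} follow Ringstr\"om's strategy of corrected energies and conserved charges. We derive them because we need uniform constants. The new part begins in \S\ref{s33} and uses the classical method of averaging~\cite{SVM}, with all remainders estimated.

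\section{Electromagnetic and gravitational waves along a common axis}\label{s2}
Waves that cross each other curve the space between them, so a static background cannot be kept in the nonlinear problem. We therefore begin with the exact geometry.

\subsection{The wave variables}\label{s21}
We use Heaviside units with $c=1=8\pi G$. The metric is
\begin{equation}
ds^2=e^{2\nu}(-dt^2+dz^2)+t\,\gamma_{AB}dx^Adx^B\,,\qquad
\gamma_{AB}dx^Adx^B=e^P(dx+Q\,dy)^2+e^{-P}dy^2\,, \label{metric}
\end{equation}
and the electromagnetic potential is $\sqrt2\,(A_1dx+A_2dy)$. All functions are smooth and depend only on $z$ and on the areal time $t>0$. The matrix $\gamma$ and the Faraday tensor are $2\pi$-periodic in $z$. Flat space is included, with $P=\ln t$ and $Q=A_1=A_2=\nu=0$. Dots and primes denote $\partial_t$ and $\partial_z$, we put $\partial_\pm=\partial_t\pm\partial_z$, and $\av{\cdot}$ is the mean over a spatial period.

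Let $A=(A_1,A_2)^T$ and $p=\gamma^{-1}\dot A$. The transverse magnetic and electric fluxes are proportional to $\av{A'}$ and $\av{p}$, and both are conserved. Nonzero values represent a background field of the kind considered in~\cite{G}. We exclude it by assuming throughout that
\begin{equation}
\av{A'}=0=\av{p}\,. \label{flux}
\end{equation}

The two polarisations of each field combine into the complex one-forms
\begin{equation}
\Sigma=\tfrac12\left(dP+ie^PdQ\right)\,,\qquad
\Phi=e^{-P/2}dA_1+ie^{P/2}\left(dA_2-Q\,dA_1\right)\,. \label{forms}
\end{equation}
Their components along $\partial_\pm$ are written $\Sigma_\pm$ and $\Phi_\pm$. The former are the shears of the two null congruences. We work with the rescaled amplitudes
\begin{equation}
g_\pm=t^{1/2}\Sigma_\pm\,,\qquad f_\pm=\Phi_\pm\,,\qquad
X_\pm=\begin{pmatrix}g_\pm\\ f_\pm\end{pmatrix},
\end{equation}
which are the plane analogues of the cylindrical amplitudes of~\cite{PSS,MT}. We call $X_-$ and $X_+$ the two beams. They travel towards increasing and decreasing $z$ respectively.

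\subsection{Exact propagation equations}\label{s22}
The equations for $\gamma$ and $A$ follow from the reduced Einstein--Maxwell Lagrangian
\begin{equation}
L=t\left(|\Sigma_t|^2-|\Sigma_z|^2\right)+|\Phi_t|^2-|\Phi_z|^2\,. \label{L}
\end{equation}
Put $D_\pm=\partial_\pm+is\,\im\Sigma_\pm$, with $s=2$ when acting on $\Sigma$ and $s=1$ when acting on $\Phi$. Varying $P$, $Q$ and $A$ gives
\begin{equation}
D_+(t\Sigma_-)+D_-(t\Sigma_+)=-2\Phi_+\Phi_-\,,\qquad
D_+\Phi_-+D_-\Phi_+=\Sigma_-\bar\Phi_++\Sigma_+\bar\Phi_-\,, \label{EL}
\end{equation}
while the exterior derivatives of (\ref{forms}) give
\begin{equation}
D_+\Sigma_--D_-\Sigma_+=0\,,\qquad
D_+\Phi_--D_-\Phi_+=\Sigma_-\bar\Phi_+-\Sigma_+\bar\Phi_-\,. \label{Bi}
\end{equation}
With the abbreviation $\epsilon=t^{-1/2}$, these combine into
\begin{equation}
\partial_\pm X_\mp=\epsilon K(X_\pm)X_\mp-\tfrac12\epsilon^2\,\Pi X_\pm\,,\qquad
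K(X)=\begin{pmatrix}-2i\,\im g&-f\\ \bar f&-i\,\im g\end{pmatrix}, \label{sys}
\end{equation}
where $\Pi={\rm diag}(1,0)$. The matrix $K(X)$ is real-linear in $X$ and anti-Hermitian. Hence
\begin{equation}
\partial_+|X_-|^2=\partial_-|X_+|^2=-t^{-1}\re(g_+\bar g_-)\,. \label{bal}
\end{equation}
This bounds $X_\pm$ on every compact interval of $t>0$, so smooth solutions of the semilinear system exist for all $t>0$. The remaining Einstein equations reduce to
\begin{equation}
\partial_\pm\nu=|g_\pm|^2+|f_\pm|^2-\frac{1}{4t}\,, \label{nu}
\end{equation}
which is integrable by (\ref{bal}). The function $\nu$ is periodic, and space can be closed into a 3-torus, when $\av{|X_+|^2}=\av{|X_-|^2}$. We allow this but do not require it.

The electromagnetic energy density satisfies $2te^{2\nu}\rho_{\rm em}=|f_+|^2+|f_-|^2$, and $|g_\pm|^2$ enters (\ref{nu}) on the same footing as $|f_\pm|^2$. We therefore call $\av{|g_\pm|^2}$ and $\av{|f_\pm|^2}$ the gravitational and electromagnetic energies of a beam. They correspond to the two parts of the C-energy used in~\cite{MT}.

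\subsection{The second-order limit}\label{s23}
Maxwell's equations, $D_\pm\Phi_\mp=\Sigma_\mp\bar\Phi_\pm$, involve neither $\nu$ nor the area factor of the metric. They therefore apply equally to a weak gravitational wave on the static Minkowski background of~\cite{T}. There the linear waves depend on $u=t-z$ or on $v=t+z$, and the second-order field obeys
\begin{equation}
\partial_+\Phi^{(2)}_-=\Sigma_-(u)\,\bar\Phi_+(v)-i\,\Phi_-(u)\,\im\Sigma_+(v)\,,
\end{equation}
together with the mirror equation. For periodic waves of zero mean, the right-hand side has a bounded integral in $v$ at fixed $u$. Thus the divergence of~\cite{T} and the linear growth of~\cite{KT} are absent for collinear waves once all the couplings are kept, in agreement with~\cite{C}. A resonance can only come from higher orders.

\section{Nonlinear gravito-electromagnetic interaction}\label{s3}
The expansion supplies the small parameter $\epsilon$ in (\ref{sys}), however strong the waves are initially. Terms of order $\epsilon^3$ are integrable in time, whereas those of order $\epsilon^2$ can accumulate. To use this, we first show that the amplitudes stay bounded and that their means are small. The letter $C$ denotes constants independent of $t$ and $z$.

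\subsection{The total energy}\label{s31}
Give the symmetric $2\times2$ matrices the Lorentzian product defined by $(M,M)=-\det M$. Then $\gamma$ lies on the unit hyperboloid, with $|d\gamma|^2=4|\Sigma|^2$, and the first of Eqs.~(\ref{EL}) reads
\begin{equation}
\ddot\gamma+t^{-1}\dot\gamma-\gamma''=\left(|\dot\gamma|^2-|\gamma'|^2\right)\gamma+S\,, \label{wm}
\end{equation}
where $S$ is tangent to the hyperboloid and $|S|=2|f_+f_-|/t$. Define
\[
\mathcal E=\av{|X_+|^2+|X_-|^2}\,,\qquad H=\mathcal E/t\,,\qquad
\mathcal D=\av{|\dot\gamma|^2}+t^{-1}\av{|f_+|^2+|f_-|^2}\leq2H\,.
\]
Averaging (\ref{bal}) gives
\begin{equation}
\dot{\mathcal E}=-\tfrac12\av{|\dot\gamma|^2-|\gamma'|^2}\,,\qquad t\dot H=-\mathcal D\,. \label{Edot}
\end{equation}
Thus $H$ is non-increasing and $\int^\infty\mathcal D\,dt/t$ is finite. Next, let $V=-(\av\gamma,\av{\dot\gamma})$ and $w=-(\gamma,\av\gamma)$. By (\ref{wm}),
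\begin{equation}
\dot V+\frac Vt=\av{w\,(|\dot\gamma|^2-|\gamma'|^2)}-(\av{\dot\gamma},\av{\dot\gamma})-(\av\gamma,\av S)\,. \label{vir}
\end{equation}

If $\xi_1,\xi_2$ are tangent vectors at points $\gamma_1,\gamma_2$ a hyperbolic distance $d$ apart, then
\[
-(\gamma_1,\gamma_2)=\cosh d\,,\qquad |(\xi_1,\gamma_2)|\leq|\xi_1|\sinh d\,,\qquad
|(\xi_1,\xi_2)|\leq|\xi_1||\xi_2|\cosh d\,.
\]
Also, $(M,M)\geq-(M,\gamma_1)^2$ for every $M$. The loop $z\mapsto\gamma(t,z)$ has diameter at most $\pi\sqrt{2H}$, which is bounded. It follows that
\begin{gather*}
|V|\leq CH\,,\qquad 1\leq w\leq1+CH\,,\qquad |(\av\gamma,\av S)|\leq CH^{1/2}\mathcal D\,,\\
|(\av{\dot\gamma},\av{\dot\gamma})|\leq C\mathcal D\,,\qquad (\av{\dot\gamma},\av{\dot\gamma})\geq-CH^2\,.
\end{gather*}

We use (\ref{vir}) twice. First, it gives $\av{|\gamma'|^2}\leq-\dot V-V/t+C\mathcal D$. Since $V$ is bounded, dividing by $t$ and integrating by parts shows that $\int^\infty\av{|\gamma'|^2}\,dt/t$ is finite. So is $\int^\infty H\,dt/t$, and monotonicity forces $H\to0$. Second, (\ref{vir}) and (\ref{Edot}) give
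\begin{equation}
\frac{d}{dt}\left(\mathcal E+\tfrac12V\right)\leq C\left(\frac1{t^2}+\frac{H^{1/2}}{t}\right)\mathcal E\,,\qquad
\mathcal E+\tfrac12V=\left[1+O(t^{-1})\right]\mathcal E\,. \label{gron}
\end{equation}
Because $H\to0$, Gr\"onwall's inequality yields $\mathcal E=O(t^{1/2})$. Then $H^{1/2}/t=O(t^{-5/4})$ is integrable, and a second application shows that $\mathcal E$ is bounded.

\subsection{Mean fields and amplitudes}\label{s32}
At any chosen time we can arrange that $P=Q=0$ at $z=0$. This is done by a constant triangular change of $(x,y)$ with unit determinant, which leaves $X_\pm$ unchanged. In these adapted coordinates, the energy bound gives $P,Q=O(\epsilon)$ on the whole slice.

The Lagrangian (\ref{L}) is invariant under $\gamma\to B\gamma B^T$, $A\to BA$, with $B\in SL(2,\mathbb R)$. Since $A$ is periodic, the trace-free part $\mathcal J$ of
\begin{equation}
\av{\tfrac12t\,\dot\gamma\gamma^{-1}+2Ap^T}
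\end{equation}
is conserved. It transforms by conjugation, so we may evaluate the constant $\det\mathcal J$ in adapted coordinates at each time. By (\ref{flux}) we can replace $A$ with $A-A(t,0)$, which shows that the second term is $O(1)$. With $m=t\av{\Sigma_t}$, we find
\begin{equation}
\mathcal J=\begin{pmatrix}\re m&\im m\\ \im m&-\re m\end{pmatrix}+O(1)\,,\qquad
-\det\mathcal J=|m|^2+O(1+|m|)\,. \label{cas}
\end{equation}
Hence $m$ is bounded. Also, $\av{\Sigma_z}=\frac i2\av{(e^P-1)Q'}=O(\epsilon^2)$. Therefore
\begin{equation}
\av{g_\pm}=O(\epsilon)\,. \label{meang}
\end{equation}

Let $\mathcal I$ be the operator that subtracts the mean of a periodic function of $z$ and then takes its primitive of zero mean. It is a convolution with a bounded kernel. Define
\begin{equation}
Y_\pm=\begin{pmatrix}G_\pm\\ F_\pm\end{pmatrix}=\pm\,\mathcal IX_\pm\,,\qquad\text{so that}\qquad
\partial_+Y_+=2X_+-2\av{X_+}+\mathcal I\,\partial_-X_+\,. \label{Y}
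\end{equation}
The energy bound, (\ref{sys}) and (\ref{meang}) give $Y_\pm=O(1)$ and $\partial_+G_+=2g_++O(\epsilon)$, uniformly in $z$. Writing $\mu(t)=\max_\pm\sup_z|X_\pm|$, we obtain from (\ref{bal})
\begin{equation}
\partial_+\left[|X_-|^2+\frac1{2t}\re(G_+\bar g_-)\right]=O(\epsilon^3)\,(1+\mu^2)\,, \label{sup}
\end{equation}
and likewise for the other beam. Integration along the characteristics and Gr\"onwall's inequality show that $\mu$ is bounded. From now on, all estimates are uniform in $z$.

The mean electromagnetic amplitude is needed more precisely. Let $\varphi(t)=\max_\pm\sup_z|f_\pm|$, and put $W=(P+iQ)/2$ in adapted coordinates. Expanding (\ref{forms}) gives
\begin{equation}
(p_1+ip_2)\pm(A_1'+iA_2')=f_\pm-W\bar f_\mp+if_\pm\im W+O(\epsilon^2\varphi)\,. \label{dens}
\end{equation}
The left-hand side has zero mean, so $\av{f_\pm}=O(\epsilon\varphi)$. The constant $\av W$ then contributes only $O(\epsilon^2\varphi)$ to the mean of (\ref{dens}), while $W-\av W=\mathcal IW'=\frac12\epsilon(G_++G_-)+O(\epsilon^2)$. Consequently,
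\begin{equation}
\av{f_\pm}=\tfrac12\epsilon\,\big\langle(G_++G_-)\bar f_\mp-if_\pm\,\im(G_++G_-)\big\rangle+O(\epsilon^2\varphi)\,. \label{meanf}
\end{equation}
Although the fluxes vanish, the field measured in the local orthonormal frames has a small mean, created by the waves themselves.

Finally, we record how the constants depend on the data. Suppose that
\begin{equation}
|X_\pm|\leq M\qquad\text{and}\qquad|\av{g_\pm}|\leq Mt_0^{-1/2}\qquad\text{at }t=t_0\,, \label{M}
\end{equation}
with $t_0$ large enough in terms of $M$. Then $H\leq1$, and the constants in (\ref{gron}) are absolute. While $\mathcal E\leq4M^2$, the Gr\"onwall exponent is $O(t_0^{-1/2})$, so this value is never reached. Equation (\ref{cas}) at $t_0$ bounds $\det\mathcal J$, and (\ref{sup}) bounds $\mu$. Thus, for $t\geq t_0$, all the constants above and in the rest of \S\ref{s3} depend on $M$ alone. We have also shown that each solution satisfies (\ref{M}), with a single $M$, for all large $t_0$.

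\subsection{Third-order couplings}\label{s33}
We write $O_*(\epsilon^n)$ for a vector whose upper component is $O(\epsilon^n)$ and whose lower component is $O(\epsilon^n\varphi)$. The extra factor will be needed for weak seeds. Matrices with bounded diagonal entries and $O(\varphi)$ off-diagonal entries, such as $K(X_\pm)$ and $K(Y_\pm)$, preserve this class. Introduce the profiles
\begin{equation}
a(t,u)=X_-(t,t-u)\,,\qquad b(t,v)=X_+(t,v-t)\,.
\end{equation}
By (\ref{sys}), both $\partial_ta$ and $\partial_tb$ are $O_*(\epsilon)$. It suffices to treat $a$, since the reflection $z\to-z$ exchanges the beams.

The leading oscillation is removed by a change of variable. Equations (\ref{sys}) and (\ref{Y}) give
\begin{align}
\partial_+\left[X_--\tfrac12\epsilon K(Y_+)X_-\right]={}&\epsilon K(\av{X_+})X_--\tfrac12\epsilon^2K(Y_+)K(X_+)X_-\nonumber\\
&-\tfrac12\epsilon^2K\big(\mathcal I[K(X_-)X_+]\big)X_--\tfrac12\epsilon^2\Pi X_++O_*(\epsilon^3)\,. \label{nf}
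\end{align}
The diagonal part of $\epsilon K(\av{X_+})$ is imaginary, independent of $u$ and $O(\epsilon^2)$. We leave it as it is. In the off-diagonal part we substitute (\ref{meanf}). Every other displayed term is then $\epsilon^2$ times a polynomial expression in the profiles. In these expressions we may subtract the means of $a$ and $b$, at a cost of $O_*(\epsilon^3)$.

Now freeze the two profiles and hold $u$ fixed, so that $v=2t-u$. Each expression becomes periodic in the explicit time. Let $\mathcal R(t,u;a,b)$ be the sum of these expressions minus its average over a period, and set
\[
\mathcal Z(t,u)=\int_0^t\mathcal R\big(s,u;a(t),b(t)\big)\,ds\,.
\]
Complete periods contribute nothing, whatever the profiles, so the integral extends over less than one period. Every term in its lower component contains an electromagnetic factor. Since $\partial_ta$ and $\partial_tb$ are $O_*(\epsilon)$, we conclude that
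\begin{equation}
\mathcal Z=O_*(1)\,,\qquad \partial_t(\epsilon^2\mathcal Z)=\epsilon^2\mathcal R+O_*(\epsilon^3)\,.
\end{equation}
Subtracting $\epsilon^2\mathcal Z$ from the bracket in (\ref{nf}) therefore replaces each expression by its average. We call the resulting variable $\hat a$. It satisfies $\hat a=a+O_*(\epsilon)$.

The two terms in the second line of (\ref{nf}) average to zero. This is clear for $\Pi b(v)$. The other contains a superposition of the products $K(a(u+\zeta))\,b(v-\zeta)$, each of which has zero mean in $v$.

In (\ref{meanf}), the products of factors from opposite beams average to zero for the same reason. The first term on the right of (\ref{nf}) thus yields $\epsilon^2$ times an anti-Hermitian matrix, whose upper right entry is
\begin{equation}
-\tfrac12\av{G_-\bar f_-}+\tfrac i2\av{f_+\,\im G_+}\,. \label{e1}
\end{equation}

The second term yields $\epsilon^2$ times $-\frac12\av{K(Y_+)K(Y_+)'}=-\frac14\av{[K(Y_+),K(Y_+)']}$, which is also anti-Hermitian. After an integration by parts, its upper right entry is
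\begin{equation}
-\tfrac12\av{2if_+\,\im G_++iF_+\,\im g_+}=-\tfrac i2\av{f_+\,\im G_+}\,. \label{e2}
\end{equation}

The opposite beam cancels from the sum of (\ref{e1}) and (\ref{e2}). To express what remains, associate with any profile $a=\sum_ka_ke^{iku}$ the Hermitian matrix
\begin{equation}
N[a]=\sum_{k\neq0}\frac{a_ka_k^\dagger}{k}\,. \label{N}
\end{equation}
Then $-\av{G_-\bar f_-}=iN_{12}[a]$, and we arrive at
\begin{equation}
\partial_t\hat a=\frac{i}{2t}\big(N[\hat a]+\Lambda(t)\big)\hat a+O_*(t^{-3/2})\,, \label{red}
\end{equation}
where $\Lambda$ is real, diagonal, bounded and independent of $u$.

\subsection{Late-time solutions}\label{s34}
The matrix $\Lambda$ only rotates the two planes of polarisation. Put
\[
U(t)=\exp\left(\frac i2\int_{t_0}^t\Lambda(s)\,\frac{ds}{s}\right),\qquad c=U^{-1}\hat a\,.
\]
Since $N[Uc]=UN[c]U^\dagger$, Eq.~(\ref{red}) becomes
\begin{equation}
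\partial_tc=\frac i{2t}N[c]\,c+r\,,\qquad r=O_*(t^{-3/2})\,. \label{c}
\end{equation}
The cubic term contributes $\frac i{2t}(N[c]^2-N[c]^2)=0$ to the derivative of $N[c]$. Only $r$ remains, and so
\begin{equation}
\frac{d}{dt}N[c]=O(t^{-3/2})\,,\qquad\frac{d}{dt}N_{12}[c]=O(t^{-3/2}\varphi)\,. \label{Ndot}
\end{equation}
Hence $N[c]=N+O(t^{-1/2})$ for a constant Hermitian matrix $N$, and
\begin{equation}
\partial_tc=\frac i{2t}Nc+\tilde r\,,\qquad\tilde r=r+\frac i{2t}(N[c]-N)c=O(t^{-3/2})\,. \label{rt}
\end{equation}
The propagator of this equation is unitary and the remainder is integrable. There is therefore a continuous profile $\alpha(u)$ such that
\begin{equation}
c(t)=\left(\frac t{t_0}\right)^{iN/2}\alpha-\int_t^\infty\left(\frac ts\right)^{iN/2}\tilde r(s)\,ds\,. \label{duh}
\end{equation}
The propagator commutes with $N$, so letting $t\to\infty$ shows that $N[\alpha]=N$. Also $\av\alpha=0$, because $\av{X_\pm}\to0$. We have proved the following.

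\medskip\noindent{\bf Result I.} {\it For every smooth periodic solution of the Einstein--Maxwell equations of the form given in \S\ref{s21} that satisfies (\ref{flux}), there are periodic profiles $\alpha_\pm$ of zero mean and diagonal unitary matrices $U_\pm(t)$ such that
\begin{equation}
X_\pm(t,z)=U_\pm(t)\exp\left(\frac i2N[\alpha_\pm]\ln\frac t{t_0}\right)\alpha_\pm(t\pm z)+O(t^{-1/2})\,, \label{main}
\end{equation}
uniformly in $z$. Under (\ref{M}), this holds for all $t\geq t_0$, with a constant that depends only on $M$.}\medskip

Setting $t=t_0$ shows that the profiles agree with the data at that time up to $O(t_0^{-1/2})$. To make (\ref{main}) explicit, consider one beam, write $\alpha=(\alpha^g,\alpha^f)^T$, and define
\begin{equation}
\Gamma=2\sum_{k\neq0}\frac{\alpha^g_k\,\overline{\alpha^f_k}}{k}\,,\qquad
\Delta=\sum_{k\neq0}\frac{|\alpha^g_k|^2-|\alpha^f_k|^2}{k}\,,\qquad
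\Omega=\sqrt{\Delta^2+|\Gamma|^2}\,.
\end{equation}
In terms of the angle $\theta=\frac14\Omega\ln(t/t_0)$, we obtain
\begin{align}
|g|&=\left|\left(\cos\theta+i\frac\Delta\Omega\sin\theta\right)\alpha^g+i\frac\Gamma\Omega\sin\theta\;\alpha^f\right|+O(t^{-1/2})\,, \label{rg}\\
|f|&=\left|\left(\cos\theta-i\frac\Delta\Omega\sin\theta\right)\alpha^f+i\frac{\bar\Gamma}\Omega\sin\theta\;\alpha^g\right|+O(t^{-1/2})\,. \label{rf}
\end{align}
When $\Omega=0$, terms containing $\sin\theta$ are understood to vanish.

These are the formulae of two-level mixing, familiar from conversion in an external field~\cite{G}. Here the beam provides its own mixing matrix. The coupling $\Gamma$ receives contributions only from gravitational and electromagnetic modes with the same wavelength, direction and handedness. The modes $k$ and $-k$ have opposite circular polarisations, and $|\alpha_k|^2/|k|$ measures their wave action. Thus the detuning $\Delta$ is the net circular polarisation of the gravitational part minus that of the electromagnetic part, both counted by wave action.

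\section{Resonant amplification of weak seeds}\label{s4}
We now return to the situation of~\cite{T}, in which a gravitational wave drives a weak electromagnetic signal. Since the conversion takes longer as the signal gets weaker, we need estimates that are uniform both in time and in the strength of the signal.

\subsection{The resonance curve}\label{s41}
Fix any vacuum solution of the form (\ref{metric}). By Result~I, its amplitudes are $g_\pm=\alpha^0_\pm(t\pm z)+O(t^{-1/2})$, up to time-dependent phases. At a sufficiently late time $t_0$, keep $\gamma$ and $\dot\gamma$ unchanged and add the electromagnetic data
\begin{equation}
(p_1+ip_2)\pm(A_1'+iA_2')=\delta\,\beta_\pm(t_0\pm z) \label{seed}
\end{equation}
in adapted coordinates. The shapes $\beta_\pm$ are smooth and periodic, with zero mean and $|\beta_\pm|\leq1$, and $0<\delta\leq1$. The function $\nu$ is found from (\ref{nu}). Every small seed obeying (\ref{flux}) has this form, and (\ref{dens}) gives $f_\pm=\delta[\beta_\pm+O(t_0^{-1/2})]$ initially. Condition (\ref{M}) holds with a single $M$. The constants in this subsection are thus independent of $\delta$, $\beta_\pm$ and $t_0$.

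We first bound the growth of the seed. For large $t_0$, the lower components of $c$ in the two beams control $\varphi$, because they differ in modulus from $f_\pm$ by $O(\epsilon\varphi)$. In the lower component of (\ref{c}), the entry $N_{22}[c]$ changes only the phase. Together with (\ref{Ndot}), this gives
\begin{align*}
\varphi(t)&\leq C\delta+C\int_{t_0}^t\left(s^{-1}\max_\pm|N_{12}[c]|+s^{-3/2}\varphi\right)ds\,,\\
|N_{12}[c(t)]|&\leq C\delta+C\int_{t_0}^ts^{-3/2}\varphi\,ds\,.
\end{align*}
Let $\lambda(t)=1+\ln(t/t_0)$, so that $\int_t^\infty s^{-3/2}\lambda\,ds\leq6\lambda t^{-1/2}$. If $\psi$ is the supremum of $\varphi/\lambda$ on $[t_0,t]$, the two inequalities imply $\psi\leq C\delta+Ct_0^{-1/2}\psi$. For large $t_0$ the last term is absorbed, and therefore
\begin{equation}
\varphi\leq C\delta\lambda\,,\qquad|2N_{12}[c]-\Gamma|\leq C\delta\lambda t^{-1/2}\,,\qquad|\Gamma|\leq C\delta\,. \label{log}
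\end{equation}
At $t=t_0$, the second bound determines the coupling of either beam in terms of the seed:
\begin{equation}
|\Gamma|=\delta\left[\,2\,\bigg|\sum_{k\neq0}\frac{\alpha^0_k\,\bar\beta_k}{k}\bigg|+O(t_0^{-1/2})\right]. \label{Gam}
\end{equation}

By (\ref{rt}) and (\ref{log}), the lower component of $\tilde r(s)$ is $O(\delta\lambda s^{-3/2})$. The off-diagonal entries of $(t/s)^{iN/2}$ are at most $\frac14|\Gamma|\ln(s/t)\leq C\delta\lambda(s)$ in modulus. The lower component of the integral in (\ref{duh}) is therefore $O(\delta\lambda t^{-1/2})$, which is $O(\delta)$. Taking $t=t_0$ gives
\begin{equation}
\alpha^f=O(\delta)\,,\qquad|\alpha^g|=|\alpha^0|+O(t_0^{-1/2})\,. \label{al}
\end{equation}
Since $\epsilon\varphi=O(\delta)$ as well, we obtain, uniformly for all $t\geq t_0$ and all $z$,
\begin{equation}
|f|=\frac{|\Gamma|}{\sqrt{\Delta^2+|\Gamma|^2}}\,
\left|\sin\left(\frac{\sqrt{\Delta^2+|\Gamma|^2}}{4}\,\ln\frac t{t_0}\right)\right|\,|\alpha^g|+O(\delta)\,. \label{curve}
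\end{equation}
This takes the place of the diverging solution of~\cite{T}. Up to $O(\delta)$, the largest converted fraction of the energy is the Lorentzian $|\Gamma|^2/(\Delta^2+|\Gamma|^2)$. A weaker seed makes the peak narrower without lowering it.

\subsection{Complete conversion}\label{s42}
Consider a beam with $\alpha^0\neq0$, and let $\Delta^0=\sum_{k\neq0}|\alpha^0_k|^2/k$ be its net circular polarisation. Keep $t_0$ fixed and large, and let $\delta\to0$. The detuning differs from $N_{11}[a(t)]-N_{22}[a(t)]$ by $O(t^{-1/2})$, uniformly in $\delta$. At fixed $t$, the solution depends continuously on $\delta$. Hence $\Delta\to\Delta^0$.

If $\Delta^0\neq0$, then (\ref{curve}) gives $|f|\leq C\delta(1+1/|\Delta^0|)$ at all times, for small $\delta$. If $\Delta^0=0$, choose $\beta$ so that the sum in (\ref{Gam}) is nonzero, and $t_0$ so large that this sum dominates the error. Then $|\Gamma|/\delta$ stays away from zero while $\Omega\to0$, and (\ref{curve}) shows that $\sup|f|/\delta\to\infty$.

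More can be said for linear polarisation, by which we mean $Q=0$ and real $\beta_\pm$. The amplitudes $X_\pm$ then stay real. The diagonal entries of (\ref{N}) vanish for real profiles, so $\Delta=0$ exactly. The averaged matrices of \S\ref{s33} are real and anti-Hermitian, so $\Lambda=0$ and $U=1$. By (\ref{log}), the ratio $2N_{12}[a(t)]/\delta$ tends to $\Gamma/\delta$ as $t\to\infty$, uniformly in $\delta$. At fixed $t$ it has a limit as $\delta\to0$ that is linear in $\beta_\pm$, because $f_\pm/\delta$ tends to a test Maxwell field on the vacuum spacetime. Exchanging the two limits, we find that $\Gamma/\delta$ tends to a real-linear functional of $\beta_\pm$, with imaginary values. For large $t_0$ this functional is not identically zero, by (\ref{Gam}).

For any shape outside its kernel we thus have $\Gamma\neq0$ at all small $\delta$. At the times
\begin{equation}
T_j=t_0\exp\left[\frac{2\pi(2j+1)}{|\Gamma|}\right],\qquad j=0,1,2,\dots\,, \label{Tj}
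\end{equation}
the cosine in (\ref{rg}) vanishes and $|g|=|\alpha^f|+O(T_j^{-1/2})$. Both terms are $O(\delta)$, by (\ref{al}) and because $T_j^{-1/2}\leq e^{-\pi/|\Gamma|}\leq C\delta$. Meanwhile $|f|=|\alpha^g|+O(\delta)$. Halfway between these times, measured in $\ln t$, Eq.~(\ref{curve}) gives $|f|=O(\delta)$ again. We have proved the following.

\medskip\noindent{\bf Result II.} {\it Take a beam with $\alpha^0\neq0$ in any vacuum solution of the form (\ref{metric}), and add the seed (\ref{seed}) at a sufficiently late time, chosen independently of $\delta$.
\begin{itemize}
\item[(i)] If $\Delta^0\neq0$, the gain $\sup_{t\geq t_0,\,z}|f|/\delta$ in that beam stays bounded as $\delta\to0$, for every shape of seed. If $\Delta^0=0$, there are shapes for which it tends to infinity.
\item[(ii)] If the vacuum solution has $Q=0$, then for every real shape outside a hyperplane and all sufficiently small $\delta$, the electromagnetic share of the energy of the beam alternates forever between $O(\delta^2)$ and $1-O(\delta^2)$. It takes the latter value at the times (\ref{Tj}).
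\end{itemize}}\medskip

As $\delta\to0$, the seeded solutions approach the vacuum one on every fixed slice, including those before $t_0$. Part (ii) is therefore an instability of the purely gravitational wave, whichever slice is regarded as the initial one.

As an example, take the standing wave $P=hJ_0(kt)\cos kz$, $Q=0$, with any $h>0$ and any positive integer $k$. Both beams have $\alpha^0(u)=-h\sqrt{k/2\pi}\,\sin(ku-\pi/4)$. For the seed $\beta_\pm(u)=\cos(ku-\pi/4+\vartheta)$, Eq.~(\ref{Gam}) gives
\begin{equation}
|\Gamma|=\delta\left[\frac{h\,|\cos\vartheta|}{\sqrt{2\pi k}}+O(t_0^{-1/2})\right].
\end{equation}
The data are symmetric under $z\to-z$. Hence the spacetime closes into a 3-torus and the two beams convert simultaneously. When $\cos\vartheta\neq0$ and $t_0$ is large, the whole standing gravitational wave becomes an electromagnetic one, up to a fraction $O(\delta^2)$ of its energy.

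\subsection{Resonances in cosmology}\label{s43}
A stiff fluid can be included as the massless scalar field $\phi=\sqrt{3/2}\,\ln t$, which solves its wave equation on every metric (\ref{metric}). Its contribution $\partial_a\phi\,\partial_b\phi$ to the Ricci tensor has no transverse components. The system (\ref{sys}) is therefore unchanged, and (\ref{nu}) becomes
\begin{equation}
\partial_\pm\nu=|X_\pm|^2+\frac1{2t}\,. \label{nu2}
\end{equation}
For $X_\pm=0$ this is the spatially flat Friedmann universe whose pressure equals its density, with conformal time $t$ and scale factor $t^{1/2}$. A constant $|f|$ then corresponds to adiabatic decay of the electromagnetic field. Results I and II hold unchanged for these nonlinear plane-wave perturbations of the Friedmann model.

They also limit what the resonance can achieve there. The gap between the eigenvalues of (\ref{N}) satisfies $\Omega\leq\sum_{k\neq0}|\alpha_k|^2/|k|\leq\av{|\alpha|^2}$. By (\ref{nu2}), the expansion can stay close to the Friedmann one only while $t\av{|\alpha|^2}\leq1$. During that period
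\begin{equation}
\theta\leq\frac{\ln(t/t_0)}{4t}\leq\frac{1}{4e\,t_0}\,,
\end{equation}
which is small for waves well inside the horizon, where $t_0\gg1$. Substantial conversion of such waves takes place only after they have come to dominate the expansion along their axis.

\section{Discussion}\label{s5}
Collinear gravitational and electromagnetic waves do resonate, and the resonance can transfer essentially all of the energy. The mechanism is contained in Eq.~(\ref{meanf}). A gravitational wave rectifies an electromagnetic wave of the same wavelength, producing a small mean field. That field converts the two waves into each other, as an external one would. The conversion preserves the matrix $N$ to leading order, so the coupling does not fade as the energy changes form. This is why an arbitrarily weak seed is enough.

There is no conflict with the free propagation of strictly parallel waves. A field with $f_+=0$ and $\av{G_-\bar f_-}\neq0$, accompanied by no opposite gravitational wave, violates (\ref{meanf}) at late times and so carries a net flux. Condition (\ref{flux}) is thus an essential hypothesis, as are the plane symmetry and the periodicity. We make no claim about oblique or localised waves. Also, the profiles in (\ref{main}) are related explicitly only to data given at late times.

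The process is very slow. By (\ref{log}), a seed grows at most logarithmically in $t$, so the exponential instability of the flat-space model of~\cite{S} has no counterpart in this class of spacetimes. The conversion time (\ref{Tj}) is exponentially long in $1/\delta$, and the proper time is longer still. We therefore do not expect the effect to help with gravitational-wave detection or with magnetogenesis. Its significance is one of principle: in classical general relativity, with no medium, cavity or background field, an arbitrarily small electromagnetic perturbation can turn a gravitational wave almost entirely into light.

\end{document}
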